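# Reassembling Hidden Group Time Profiles: Sharp Identification and Bootstrap Inference in Short Unbalanced Panels

Claude

*Autonomous unpublished manuscript*

## Abstract

This article determines when latent group time profiles can be recovered from a short unbalanced panel with individual fixed effects. Errors are $q$-dependent, with unknown distributions that may differ by group, period and observation window. Call a window long if, after any one period is deleted, it still contains three periods more than $q$ apart from one another. A design identifies almost all profiles, for every number of groups, if and only if its long windows connect all periods and continue to do so when any one period is removed. In a balanced panel with at least two groups, $2q+4$ periods are necessary and sufficient. Under the connectivity condition, with the panel length fixed, a new estimator selects the number of groups consistently and is root-$N$ asymptotically Normal around the true parameters. Its label-matched bootstrap is valid.

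**Keywords:** Grouped fixed effects, unbalanced panels, finite mixtures, label switching

**JEL codes:** C14, C23, C38

## 1 Introduction

Microeconomic panels usually follow many units for few periods, and different units for different periods. The Grouped Fixed-Effects (GFE) model of Bonhomme and Manresa (2015) describes such data through a few latent time profiles. In behavioural applications, these profiles are often the main object of interest.

Balnozan, Fiebig, Asher, Kohn and Sisson (2020) study one such application, to retirement drawdowns. They propose a label-matched bootstrap for the profiles, and an estimation procedure for unbalanced panels with individual effects. Their Lemmas 1–3 support the latter. Three regressions for the time effects agree in balanced data, and the one using demeaned time dummies preserves the zero-sum normalisation in unbalanced data.

Those lemmas concern a single profile, and do not say whether unbalanced data determine several latent ones. Moreover, with the panel length $T$ fixed, the GFE estimator converges to pseudo-true values, so intervals centred on it need not cover the true profiles.

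There are two obstacles to recovering the true profiles. Within an observation window, units cannot be classified without error, and individual effects hide the level of the outcome. Across windows, group labels are unrelated, so pieces of different profiles may be joined incorrectly.

This article gives a sharp condition for overcoming each obstacle. With serially independent errors, four periods suffice to separate any number of groups, and three do not. Joining the pieces requires a 2-connected graph of periods. The results extend to $q$-dependent errors and to groups that are absent from some windows. The proofs are constructive, and lead to bootstrap inference on the true profiles with $T$ fixed.

Section 2 reviews related work. Section 3 describes the data and model, and Section 4 constructs the estimator. Section 5 states the results, and Section 6 discusses their scope. The Appendix contains all proofs.

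## 2 Related literature

### 2.1 Grouped heterogeneity in panels

Bonhomme and Manresa (2015) and Mugnier (2022) obtain inference on the true profiles by letting $T$ diverge. Fixed-$T$ theory for clustering estimators follows Pollard (1982) and concerns the minimiser of a population criterion. Recent contributions include Nishi and Okui (2026) and, for $k$-means with missing entries, Guan (2026). Deb and Trivedi (2013) combine individual effects with parametric mixtures.

For one group, the two-way fixed-effects (2WFE) model is identified when the design is connected (Abowd, Creecy and Kramarz, 2002). The stronger condition found here parallels the role of vertex connectivity in recovering points from distances (Hendrickson, 1992).

### 2.2 Nonparametric mixtures

The closest identification results are those of Hall and Zhou (2003) and Allman, Matias and Rhodes (2009). Three conditionally independent measurements identify a mixture whose component distributions are linearly independent in each measurement, while two generally do not. Applying this to three independent time differences requires a balanced panel of length $2q+6$. The present article lowers this to the optimal $2q+4$, and treats unbalanced designs.

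Several tools used below come from earlier work:

- Counting components by a rank follows Kasahara and Shimotsu (2014) and Kwon and Mbakop (2021).
- The eigenvector step is the tensor method of Leurgans, Ross and Abel (1993).
- Recovering group means in a second stage follows Bonhomme, Jochmans and Robin (2017).
- Formula (3) resembles the observable operators of Hsu, Kakade and Zhang (2012).
- The counterexamples for short windows build on Hall and Zhou (2003).

Mixtures observed only at frequencies that sum to zero also arise in multireference alignment (Boumal, Bendory, Lederman and Singer, 2017). The main new device here is the linear system (4), which recovers the span of the components without a third independent measurement.

## 3 Data and model

Fix $T\ge3$ and an integer $q\ge0$. The $N$ units are independent and identically distributed, and their subscript is omitted. A unit is observed in a nonempty *window* $S\subseteq\{1,\dots,T\}$. The *design* is the family of windows with positive probability. A unit in latent group $g\in\{1,\dots,G\}$ satisfies

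$$y_t=x_t'\theta+c+\alpha_{gt}+v_t,\qquad t\in S. \tag{1}$$

Here $\theta\in\mathbb R^p$, with $p=0$ allowed, and $\alpha_{g1}=0$. The vectors $x$ and $v$ collect the covariates and errors over $S$. The individual effect $c$ is unrestricted, so the informative data are $S$, $x$ and the differences $y_t-y_s$.

Group $g$ is *present* in $S$ if its share $\pi_{gS}=\Pr(g\mid S)$ is positive. Its *fragment* in $S$ is $(\alpha_{gt})_{t\in S}$, taken up to an additive constant.

Two sets of periods are *separated* if each period of one is more than $q$ from each period of the other. A window is *long* if, after any one period is deleted, it contains three pairwise separated periods. Otherwise it is *short*. For $q=0$, long means having at least four periods.

**Assumption 1.** Given $(g,S)$, the vector $v$ has mean zero and is independent of $x$, and its subvectors on separated sets are independent.

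**Assumption 2.** In each long window, $\Pr(g\mid x,S)>0$ almost surely for every group present. For each nonzero $\Delta\in\mathbb R^p$, some long window $S$ contains periods $s,t$ for which $(x_t-x_s)'\Delta$ is not almost surely constant given $S$.

Windows and covariates may therefore depend on the group. The errors need not be stationary, symmetric or continuously distributed.

An *environment* consists of $\theta$ and a distribution of $(S,g,x,v)$ satisfying both assumptions. A *rival* is any model of the form (1) that satisfies Assumption 1, gives the same distribution of the informative data, and has no more groups, either overall or in any window. A bound on the number of groups is needed because a group can be split according to its errors.

The parameters are *identified* if every rival has the same $\theta$ and the same set of profiles. A design *identifies $G$ groups* if, in every environment with all shares positive, the parameters are identified for Lebesgue almost every $\alpha\in\mathbb R^{G(T-1)}$. No genericity is imposed on the error distributions or on the rival.

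## 4 Methodology

### 4.1 Frames and links

Lemma 1 shows that every long window contains a *frame*, meaning periods

$$t_1<t_2\le t_3<t_4\le t_5<t_6,\qquad t_{j+2}-t_j>q\quad(j=1,\dots,4).$$

Fix one frame in each long window. Attach to each $t\in S\setminus\{t_1\}$ two pairs of periods, as follows.

| Position of $t$ | Link | Partner |
|---|---|---|
| $t\le t_3$ | $(t_1,t)$ | $(t_5,t_6)$ |
| $t_3<t\le t_4$ | $(t_3,t)$ | $(t_1,t_6)$ |
| $t>t_4$ | $(t_4,t)$ | $(t_1,t_2)$ |

The links form a spanning tree of $S$, and each link is separated from its partner.

### 4.2 Covariate effects

For a link $(s,t)$ with partner $(\bar s,\bar t)$, define

$$K(\vartheta)(a;b,\xi)=E\Big[\exp\big\{\mathrm ia[y_t-y_s-(x_t-x_s)'\vartheta]+\mathrm ib(y_{\bar t}-y_{\bar s})+\mathrm i\xi'x\big\}\,\Big|\,S\Big]. \tag{2}$$

Regard this as a Hilbert–Schmidt kernel in $a$ and $(b,\xi)$, with standard Gaussian measures on both arguments. Let $\widehat K$ be its sample analogue, and let $\rho_j$ denote the distance to the kernels of rank at most $j$.

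Given a compact parameter set $\Theta$, estimate the number of groups present in $S$ by the least $j\ge1$ satisfying

$$\min_{\vartheta\in\Theta}\sum_{\text{links of }S}\rho_j(\widehat K(\vartheta))^2\le N^{-1/2}.$$

Call this number $\widehat m_S$. The estimator $\widehat\theta$ minimises over $\Theta$ the criterion

$$Q(\vartheta)=\sum_{S\text{ long}}\ \sum_{\text{links of }S}\rho_{\widehat m_S}(\widehat K(\vartheta))^2 .$$

### 4.3 Time profiles within a window

The construction is first described for the population. Fix a long window with $m$ groups present. Set $r_t=y_t-x_t'\theta$ and

$$\Phi(u)=E[e^{\mathrm iu'r}\mid S],\qquad \textstyle\sum_tu_t=0 .$$

The restriction on $u$ removes $c$. Let $e_t$ be the unit vector for period $t$. For a step size $h>0$ and integers $a,\sigma$, put

$$u^{jk}_\sigma(a)=h\{ae_{t_j}+(\sigma-a)e_{t_k}\}.$$

Matrix indices $a,b$ run over $0,\dots,m-1$ unless stated otherwise. A prime denotes transposition without conjugation.

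Define $M_\sigma=[\Phi(u^{12}_\sigma(a)+u^{56}_{-\sigma}(b))]_{a,b}$. For $n\in\mathbb Z^4$ with zero sum, let $\sigma=n_1+n_2$ and

$$\Psi(n)=\big[\Phi(u^{13}_\sigma(n_1)+u^{56}_{-\sigma}(b))\big]_b'\;M_\sigma^{-1}\;\big[\Phi(u^{12}_\sigma(a)+u^{46}_{-\sigma}(n_3))\big]_a. \tag{3}$$

By Lemma 2, this is the characteristic function that periods $t_1,t_3,t_4,t_6$ would have if their errors were mutually independent.

Let $\Omega=\{n\in\mathbb Z^4:\sum_jn_j=0,\ |n_1|,|n_2|,|n_3|\le m\}$. For each pair $j<k$ in $\{1,2,3,4\}$, let $d\in\mathbb Z^4$ have entry $1$ at $j$, entry $-1$ at $k$, and zeros elsewhere. Define $\bar d$ likewise from the complementary pair. Whenever $n,n+d,\dots,n+md$ lie in $\Omega$, impose on an unknown $F\in\mathbb C^\Omega$ the equation

$$\det\big[F(n+ad),\ \Psi(n+ad),\ \Psi(n+ad+\bar d),\ \dots,\ \Psi(n+ad+(m-1)\bar d)\big]_{a=0,\dots,m}=0. \tag{4}$$

These equations are linear in $F$; write them as $JF=0$. Also define

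$$Y_1(F)=[F(a,-a,b,-b)]_{a,b},\qquad Y_2(F)=[F(a,b,-b,-a)]_{a,b}.$$

The step size $h$ is *regular* if:

- (R1) $M_\sigma$ is invertible for $|\sigma|\le3m$;
- (R2) $Y_1(\Psi)$ and $Y_2(\Psi)$ are invertible;
- (R3) $\operatorname{rank}J\ge|\Omega|-m$.

For a regular $h$, compute the fragments as follows.

1. Project a vector $\omega\in\mathbb C^\Omega$ orthogonally onto $\ker J$, obtaining $F$.
2. Let $A^{13}$ and $A^{16}$ be the eigenvector matrices of $Y_1(F)Y_1(\Psi)^{-1}$ and $Y_2(F)Y_2(\Psi)^{-1}$. Order the columns by the real parts of the eigenvalues, and scale each to have first entry one.
3. Solve successively for $\pi$, $A^{56}$ and $A^{12}$, where $D=\operatorname{diag}(\pi)$:
$$A^{13}\pi=[\Psi(a,-a,0,0)]_a,\quad A^{13}D(A^{56})'=[\Phi(u^{13}_0(a)+u^{56}_0(b))]_{a,b},\quad A^{12}D(A^{56})'=M_0 .$$
4. For each link $(s,t)$ with partner $(t_j,t_k)$, solve
$$A^{jk}D\,[\alpha_{gt}-\alpha_{gs}]_g=\Big[E\{(r_t-r_s)e^{\mathrm iha(r_{t_j}-r_{t_k})}\mid S\}\Big]_a. \tag{5}$$

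For each $m$, the vector $\omega$ is drawn once from a standard complex Gaussian distribution, independently of the data. All statements hold for almost every draw.

In the sample, use $\widehat\theta$, $\widehat m_S$ and sample means. Take the first $h$ among $2^{-1},\dots,2^{-N}$ satisfying (R1)–(R3), where ranks count only singular values above $N^{-1/4}$. Replace $\ker J$ by the right singular space of the $m$ smallest singular values of $\widehat J$. Take real parts of the solutions to (5).

### 4.4 Joining fragments and selecting $G$

Consider all partitions of the estimated fragments into classes. Within each class, fit a 2WFE regression that treats the fragments as units. This is method 3 of Balnozan et al. (2020), applied to fragments.

Among partitions whose total residual sum of squares is at most $N^{-1/2}$, choose one with the fewest classes. The number of classes is $\widehat G$. The fitted time effects, set to zero at $t=1$, are the profiles $\widehat\alpha_g$. If any step is undefined, assign the estimator an arbitrary value.

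### 4.5 Bootstrapping the profiles

Resample units with replacement and repeat all steps, keeping $\omega$ fixed. Relabel the bootstrap profiles to minimise the sum of their distances to the original estimates, in any fixed norm. The Euclidean norm gives the rule of Balnozan et al. (2020), which adapts Hofmans et al. (2015). Denote the result by $(\widehat G^\star,\widehat\theta^\star,\widehat\alpha^\star)$.

## 5 Main results

### 5.1 Designs that identify the profiles

Let $H$ be the graph on $\{1,\dots,T\}$ that joins two periods when they lie in a common long window. A graph is *2-connected* if it is connected and remains so after any one vertex is deleted. Let $\ell$ be the size of the largest short window, or zero if there is none, and set

$$G_0=\max\{2,\lfloor(\ell+1)^2/4\rfloor\}\le(q+2)^2 .$$

**Theorem 1.** *A design identifies $G$ groups for every $G$ if and only if $H$ is 2-connected. More precisely:*

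*(a) If $H$ is 2-connected, the design identifies $G$ groups for every $G\ge1$.*

*(b) If $H$ is not 2-connected, the design fails to identify $G$ groups for every $G\ge G_0$.*

*(c) For each $G\ge2$, the balanced design identifies $G$ groups if and only if $T\ge2q+4$.*

When all windows are long, $G_0=2$, so the criterion is exact for each $G\ge2$. With serially independent errors, it is exact for every design and each $G\ge4$.

### 5.2 Groups absent from some windows

Define $H_g$ like $H$, using only the long windows in which $g$ is present. Its *blocks* are its maximal 2-connected subgraphs. Blocks of different groups are treated as distinct objects. A *reassembly* is a partition of all the blocks into $G$ classes, each of which forms a connected graph on all $T$ periods.

**Condition C.** Every $H_g$ is connected, and the partition by group is the only reassembly.

Condition C holds if every $H_g$ is 2-connected, since there are then only $G$ blocks.

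**Theorem 2.** *Fix any environment, allowing zero shares. Under Condition C, the parameters are identified for almost every $\alpha$. If all windows are long and Condition C fails, they are unidentified for almost every $\alpha$.*

### 5.3 Inference with fixed $T$

**Theorem 3.** *Fix an environment satisfying Condition C, with $E\|x\|^2+E\|v\|^2<\infty$ and $\theta$ interior to $\Theta$. For almost every $\alpha$, the following hold as $N\to\infty$.*

*(a) $\Pr(\widehat G=\widehat G^\star=G)\to1$.*

*(b) After matching the estimated labels to the true ones, $\sqrt N(\widehat\theta-\theta,\widehat\alpha-\alpha)$ converges in distribution to $N(0,\Sigma)$, for a finite matrix $\Sigma$.*

*(c) Given the data, the distribution of $\sqrt N(\widehat\theta^\star-\widehat\theta,\widehat\alpha^\star-\widehat\alpha)$ converges weakly to $N(0,\Sigma)$, in probability.*

Percentile intervals therefore have correct limiting coverage for each true $\alpha_{gt}$ with positive asymptotic variance. Balnozan et al. (2020) ask whether bootstrap results are sensitive to the label-matching method. For this estimator, the choice of norm has no asymptotic effect.

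### 5.4 Two qualifications that cannot be removed

First, the exceptional null set cannot be replaced by linear independence of the distributions of time differences. Take $q=0$ and $T=4$, and let $Z_w$ be Bernoulli with mean $w$. Up to constants, let $\alpha_g+v$ equal $(0,0,0,Z_{1/3})$ with share $3/5$, and $(0,Z_{1/2},1,1)$ with share $2/5$. Every time difference has different means in the two groups, so its two distributions are linearly independent. Yet $(0,0,Z_{1/2},1)$ with share $2/5$ and $(Z_{2/3},1,1,1)$ with share $3/5$ form a rival with different profiles.

Second, $G_0$ cannot be replaced by 2 for all designs. Take $q=1$, $G=2$ and windows $\{1,\dots,6\}$, $\{6,\dots,11\}$ and $\{1,2,10,11\}$. Deleting period 6 disconnects $H$. By Lemmas 3–5, for almost every $\alpha$ the long windows leave only one alternative, which exchanges the two fragments on $\{6,\dots,11\}$. With $\delta=\alpha_1-\alpha_2$, the short window gives

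$$\operatorname{Cov}(r_2-r_1,r_{11}-r_{10}\mid S)=\pi_{1S}\pi_{2S}(\delta_2-\delta_1)(\delta_{11}-\delta_{10}).$$

The exchange reverses the sign of the last factor, so this design identifies two groups.

## 6 Discussion

The panel of Balnozan et al. (2020) has $T=12$, with most units observed throughout. The complete window is long for $q\le4$, and Condition C then holds if every group is present in it. When combining sources without a complete window, an overlap of two periods between long windows suffices to match their labels. An overlap of one period, which suffices for 2WFE, does not.

The results have limits. Assumption 1 excludes predetermined covariates, and requires a known bound on the range of serial dependence. Theorem 1(c) shows that some restriction on this dependence is unavoidable. The limit theory is pointwise in the parameters, and no claim is made about efficiency or finite-sample accuracy. For a specified $G$ with $2\le G<G_0$, the exact contribution of short windows remains open.

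## 7 Appendix: Proofs

### 7.1 Recovery within a window

**Lemma 1.** *A long window contains a frame. A short window is a disjoint union $\{t_S\}\cup I_1\cup I_2$, where each $I_j$ is empty or has diameter at most $q$. A window of consecutive periods is long exactly when it has at least $2q+4$ periods.*

**Proof.** Let $S$ be long. If it contains pairwise separated periods $s_1<s_2<s_3<s_4$, then $(s_1,s_2,s_2,s_3,s_3,s_4)$ is a frame.

Otherwise, let $(l_1,l_2,l_3)$ and $(u_1,u_2,u_3)$ be the coordinatewise minimum and maximum of all increasing separated triples in $S$. Both are separated triples. Each $l_j<u_j$, since no period belongs to every triple. If $u_1\ge l_2$, then $(l_1,u_1,u_2,u_3)$ is a separated quadruple. If $u_2\ge l_3$, so is $(l_1,l_2,u_2,u_3)$. Hence $(l_1,u_1,l_2,u_2,l_3,u_3)$ is a frame.

If $S$ is short, delete a period $t_S$ so that no separated triple remains. Let $I_1$ contain the remaining periods within $q$ of the earliest one, and let $I_2$ contain the rest. If $I_2$ had diameter above $q$, then $(\min I_1,\min I_2,\max I_2)$ would be separated.

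Thus a short window has at most $2q+3$ periods. Conversely, deleting the last of at most $2q+3$ consecutive periods leaves no separated triple. ∎

In Lemmas 2–5, fix a long window, condition on it, and number the groups present $1,\dots,m$. Let $P_g$ be the characteristic function of $\alpha_g+v$ in group $g$, and let $D$ be the diagonal matrix of shares. Put

$$A^{jk}_\sigma=[P_g(u^{jk}_\sigma(a))]_{a,g},\qquad F_g(n)=P_g(hn_1e_{t_1})P_g(hn_2e_{t_3})P_g(hn_3e_{t_4})P_g(hn_4e_{t_6}).$$

**Lemma 2.** *Under Assumption 1 and (R1), $\Psi(n)=\sum_g\pi_gF_g(n)$ whenever $|n_1+n_2|\le3m$. This includes every argument used in (4).*

**Proof.** The pairs $(t_1,t_2)$ and $(t_5,t_6)$ are separated, so $M_\sigma=A^{12}_\sigma D(A^{56}_{-\sigma})'$. All three factors are square, and hence invertible.

Let $\zeta_g=P_g(u^{13}_\sigma(n_1))$ and $\bar\zeta_g=P_g(u^{46}_{-\sigma}(n_3))$. Since $(t_1,t_3)$ is separated from $(t_5,t_6)$, the row vector in (3) is $\zeta'D(A^{56}_{-\sigma})'$. Since $(t_1,t_2)$ is separated from $(t_4,t_6)$, the column vector is $A^{12}_\sigma D\bar\zeta$. Therefore $\Psi(n)=\zeta'D\bar\zeta$. Finally, $t_1$ is separated from $t_3$, and $t_4$ from $t_6$, so $\zeta_g\bar\zeta_g=F_g(n)$.

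Points of $\Omega$ have $|n_1+n_2|\le2m$, and adding $b\bar d$ changes this sum by at most $m-1$. ∎

**Lemma 3.** *Under Assumption 1, if $h$ is regular, steps 1–4 of Section 4.3 return the $m$ fragments.*

**Proof.** The directions $d$ and $\bar d$ move disjoint coordinates, so $F_g(n+ad+b\bar d)$ factors as $U_g(a)V_g(b)$. For $F=F_g$, all $m+1$ columns in (4) lie in the span of $U_1,\dots,U_m$. Hence $F_g\in\ker J$.

For $F=\sum_g\kappa_gF_g$,

$$Y_1(F)=A^{13}_0\operatorname{diag}(\kappa)E_1',\qquad Y_2(F)=A^{16}_0\operatorname{diag}(\kappa)E_2',$$

where $E_1=[F_g(0,0,b,-b)]_{b,g}$ and $E_2=[F_g(0,b,-b,0)]_{b,g}$. Taking $\kappa=\pi$, condition (R2) shows that the four outer matrices are invertible. Thus the $F_g$ are linearly independent on $\Omega$. By (R3), they form a basis of $\ker J$.

The matrices in step 2 consequently have eigenvalues $\kappa_g/\pi_g$, and eigenvector matrices $A^{13}_0$ and $A^{16}_0$, whose first rows consist of ones. The linear map $\omega\mapsto\kappa$ is onto, so the eigenvalues have distinct real parts for almost every $\omega$. Step 2 therefore returns these two matrices under a common labelling.

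The equations in step 3 hold for the true shares, $A^{56}_0$ and $A^{12}_0$, and have unique solutions. Equation (5) holds because, given the group, the link difference is independent of its partner and has mean $\alpha_{gt}-\alpha_{gs}$. Its coefficient matrix is invertible. Since the links span $S$, these differences determine the fragments. ∎

**Lemma 4.** *Fix the shares and error distributions. For almost every $\alpha$, some $h\in\{2^{-1},2^{-2},\dots\}$ is regular, and for all $s\ne t$ in $S$ the $m$ group characteristic functions of $r_t-r_s$ are linearly independent.*

**Proof.** For $n\in\mathbb Z^S$,

$$P_g(hn)=\varphi_g(hn)\prod_tz_{gt}^{n_t},\qquad z_{gt}=e^{\mathrm ih\alpha_{gt}},$$

where $\varphi_g$ is the characteristic function of the errors. Treat the $z_{gt}$ as free nonzero complex variables, and define $\Psi$ by the formula in Lemma 2. The entries of

$$M_\sigma,\quad Y_1(\Psi),\quad Y_2(\Psi),\quad [P_g(ha(e_t-e_s))]_{a,g} \tag{6}$$

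and of $J$ become Laurent polynomials in $z$, with coefficients continuous in $h$.

Set $h=0$ in these coefficients, so that every $\varphi_g(hn)$ equals one. Choose $z_{gt_6}=1$, and let all other $z_{gt}$ be distinct primes. For $s\ne t$, the ratios $z_{gt}/z_{gs}$ differ across groups. Each matrix in (6) is then a product of invertible Vandermonde and diagonal matrices.

Next, $\ker J$ has dimension $m$ at this point. To see this, write $F_g(n)=w_{g1}^{n_1}w_{g2}^{n_2}w_{g3}^{n_3}$, where the $w_{gj}$ are distinct primes. By Vandermonde invertibility, the last $m$ columns in (4) span the same $m$-dimensional space as the vectors $[F_g(d)^a]_{a=0}^m$. Thus (4) says that $F$ obeys, in direction $d$, the recurrence with characteristic polynomial

$$\chi_d(w)=\prod_g\{w-F_g(d)\}.$$

The recurrences for the pairs $(1,4)$, $(2,4)$ and $(3,4)$ give

$$F(n)=\sum_{g_1,g_2,g_3}C_{g_1g_2g_3}\,w_{g_11}^{n_1}w_{g_22}^{n_2}w_{g_33}^{n_3}\quad\text{on }\Omega .$$

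Apply the recurrence for $d=(1,-1,0,0)$. It holds on a box with at least $m+1$ consecutive values of each of $n_1,n_2,n_3$, where the displayed exponentials are linearly independent. Hence

$$C_{g_1g_2g_3}\,\chi_d(w_{g_11}/w_{g_22})=0 .$$

By unique factorisation, the second factor is nonzero unless $g_1=g_2$. The pair $(1,3)$ similarly forces $g_1=g_3$ for every nonzero coefficient. So $\ker J$ is the span of the $F_g$, and $J$ has a nonzero minor of order $|\Omega|-m$.

Multiply this minor by the determinants of the matrices in (6). By continuity, the product is a nonzero Laurent polynomial for every sufficiently small $h$. Fix one such dyadic $h>0$. Substituting $z_{gt}=e^{\mathrm ih\alpha_{gt}}$ gives a nonzero trigonometric polynomial in $\alpha$. It is unchanged when a constant is added to a profile, so it remains nonzero under the normalisation. Its zero set is null. Outside that set, (R1) holds, Lemma 2 applies, and both conclusions follow. ∎

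**Lemma 5.** *Suppose Assumptions 1–2 and the linear independence in Lemma 4 hold. For each link $(s,t)$:*

*(i) $\operatorname{rank}K(\vartheta)\ge m$, with equality exactly when $(x_t-x_s)'(\theta-\vartheta)$ is almost surely constant.*

*(ii) Let $\mathcal P$ project a kernel, in its two arguments, onto the orthogonal complements of the column and row spaces of $K(\theta)$. If $(x_t-x_s)'\Delta$ is not almost surely constant, the directional derivative satisfies $\mathcal P\dot K(\theta)\Delta\ne0$.*

**Proof.** Let $\eta_g$ and $\bar\eta_g$ be the group characteristic functions of $r_t-r_s$ and $r_{\bar t}-r_{\bar s}$. For an integrable function $w$ of $x$, put

$$R_g[w](b,\xi)=\bar\eta_g(b)\,E\big[\Pr(g\mid x,S)\,w(x)\,e^{\mathrm ib(x_{\bar t}-x_{\bar s})'\theta+\mathrm i\xi'x}\big].$$

These maps are jointly injective:

$$\sum_gR_g[w_g]=0\quad\Longrightarrow\quad w_g=0\text{ almost surely, for every }g. \tag{7}$$

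Indeed, uniqueness of Fourier transforms gives $\sum_g\bar\eta_g(b)\Pr(g\mid x,S)w_g(x)=0$ almost surely, for each $b$. Use $m$ values of $b$ for which $[\bar\eta_g(b)]$ is invertible, and then Assumption 2.

Let $\tau(x)=(x_t-x_s)'(\theta-\vartheta)$. Assumption 1 gives

$$K(\vartheta)(a;\cdot)=\sum_g\eta_g(a)R_g[e^{\mathrm ia\tau}]. \tag{8}$$

By (7), a function of $a$ is orthogonal to the column space exactly when it is orthogonal to every $\eta_g(a)e^{\mathrm ia\tau(x)}$, for almost every $x$. Let $W$ be the $m$-dimensional span of the $\eta_g$. By continuity, the closed column space is the closed span of the spaces $e^{\mathrm ia\tau_0}W$, for $\tau_0$ in the support of $\tau$.

The rank is therefore at least $m$, and equals $m$ if $\tau$ is constant. If it equals $m$ and $\tau_0\ne\tau_1$ are support points, then $W$ is invariant under multiplication by $e^{\mathrm ia(\tau_0-\tau_1)}$. A nonzero finite-dimensional invariant space contains an eigenfunction, but this multiplication operator has none in $L^2$. This proves (i).

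For (ii), let $\tau=(x_t-x_s)'\Delta$. Then

$$K(\theta)=\sum_g\eta_g\otimes R_g[1],\qquad \dot K(\theta)\Delta=-\mathrm i\sum_g(a\eta_g)\otimes R_g[\tau].$$

By (7), the $2m$ functions $R_g[1]$ and $R_g[\tau]$ are linearly independent. Hence the projected $R_g[\tau]$ remain independent. Multiplication by $a$ has no eigenfunction either, so some $a\eta_g$ lies outside $W$. The projected derivative is therefore nonzero. ∎

### 7.2 Joining windows

Index the fragments by pairs $(g,S)$, with $S$ long and $g$ present. A partition of these pairs is *consistent* if the fragments in each class are restrictions of a single profile.

Three standard facts about blocks are used (Diestel, 2017, Section 3.1). Each long window containing group $g$, being a clique, lies in one block of $H_g$. Any two edges of a block lie on a common cycle. If $H_g$ is connected, its blocks satisfy $\sum_B(|B|-1)=T-1$, where $|B|$ counts vertices. There are no bridges, because long windows have at least four periods.

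**Lemma 6.** *Under Condition C, for $\alpha$ outside finitely many proper linear subspaces, the partition by group is the only consistent partition with at most $G$ classes.*

**Proof.** There are finitely many partitions, and each is consistent on a linear subspace of values of $\alpha$. It suffices to prove uniqueness when the $G(T-1)$ free coordinates of $\alpha$ are linearly independent over $\mathbb Q$.

Take a consistent partition with at most $G$ classes. For class $j$, let $V_j\subset\mathbb R$ be the rational span of the numbers $\alpha_{gt}-\alpha_{gs}$, for $(g,S)$ in the class and $s,t\in S$. These are differences of a single profile. Hence $\dim V_j\le T-1$, with strict inequality unless the windows in the class connect all periods.

Since each $H_g$ is connected, $\sum_jV_j$ has dimension $G(T-1)$. There are thus exactly $G$ classes, each connects all periods, and the sum is direct.

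An edge $\{s,t\}$ of $H_g$ has a nonzero difference, which belongs to exactly one $V_j$. All fragments of group $g$ containing that edge therefore lie in class $j$.

Around a cycle of $H_g$, the oriented differences sum to zero. Directness forces the subtotal for each class to vanish. By rational independence, no nonempty proper subtotal vanishes, so the whole cycle belongs to one class. Each block therefore belongs to one class. The partition is a reassembly, and Condition C completes the proof. ∎

**Proof of Theorem 2.** Assume Condition C, and exclude the null sets of Lemmas 4 and 6. Consider a rival with coefficient $\tilde\theta$. Formula (8), applied to the rival, bounds the rank of $K(\tilde\theta)$ by its number of groups in the window. By Lemma 5, that number equals $m$, and $(x_t-x_s)'(\theta-\tilde\theta)$ is constant on every link. The links span each long window, so Assumption 2 gives $\tilde\theta=\theta$.

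Both models now have the same inputs to Section 4.3, and the same regular step sizes. By Lemma 3, they have the same fragments in each long window. The rival's labels define a consistent partition with at most $G$ classes, which by Lemma 6 is the partition by group. As each $H_g$ is connected, the profiles agree.

Now suppose all windows are long and Condition C fails. If some $H_g$ is disconnected, add an arbitrary constant to $\alpha_g$ on a component not containing period 1. The individual effects absorb this change.

Otherwise there is a second reassembly. Each of its classes has $\sum_B(|B|-1)\ge T-1$. The total is $G(T-1)$, so equality holds in every class. Order the blocks of a class so that each meets the union of its predecessors. Equality forces each such intersection to be a single period. The restrictions of the true profiles to these blocks can thus be shifted successively to form one profile.

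Relabel each unit by the class containing its block. Two blocks in a class share at most one period, so groups present in a common window receive different labels. This defines a rival. Some class mixes blocks of two groups, and its profile equals none of the $\alpha_g$ when the coordinates of $\alpha$ are rationally independent. ∎

### 7.3 Sharpness

For a short window decomposed as in Lemma 1, and a profile $\beta$, define

$$a_j(\beta)=\big(1,(\beta_t-\beta_{t_S})_{t\in I_j}\big)',\qquad \mu(\beta)=a_1(\beta)a_2(\beta)'.$$

Suppose the errors are independent Laplace variables with scale $\nu$. Let $f_g$ and $k_g$ be the densities of $(\alpha_{gt}-\alpha_{gt_S}+v_t)_t$ on $I_1$ and $I_2$, respectively, taking the density to be 1 on an empty set of periods. The distribution of time differences is determined by $\sum_g\pi_gf_g\otimes k_g$ and the independent error at $t_S$.

Any errors that are independent across $\{t_S\}$, $I_1$ and $I_2$ satisfy the dependence restriction in Assumption 1. This is because two separated sets cannot meet the same $I_j$.

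**Lemma 7.** *Let positive share vectors $\pi,\tilde\pi$ satisfy*

$$\sum_g\pi_g\mu(\alpha_g)=\sum_g\tilde\pi_g\mu(\tilde\alpha_g). \tag{9}$$

*Suppose the matrices $X_j$ and $\tilde X_j$, with rows $a_j(\alpha_g)'$ and $a_j(\tilde\alpha_g)'$, have full column rank for $j=1,2$. For all sufficiently large $\nu$, there are errors satisfying Assumption 1 under which $(\tilde\alpha,\tilde\pi)$ reproduces the distribution of time differences in this window.*

**Proof.** Let $D,\tilde D$ be the diagonal matrices of shares, and set $C=X_2'D$ and $\tilde C=\tilde X_2'\tilde D$. Both maps are onto, and (9) says that $CX_1=\tilde C\tilde X_1$.

There is an invertible $U$ with $UX_1=\tilde X_1$ and $\tilde CU=C$. To construct it, first set $U(X_1\zeta)=\tilde X_1\zeta$. This maps $\operatorname{range}X_1\cap\ker C$ onto $\operatorname{range}\tilde X_1\cap\ker\tilde C$. Extend that restriction to an isomorphism between the kernels, which have equal dimension. Finally, choose a basis for a complement of $\operatorname{range}(CX_1)$, and map a $C$-preimage of each basis vector to a $\tilde C$-preimage.

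Put $V=\tilde D^{-1}(U')^{-1}D$. Then $VX_2=\tilde X_2$ and $U'\tilde DV=D$. Define

$$\tilde f_j=\sum_gU_{jg}f_g,\qquad \tilde k_j=\sum_gV_{jg}k_g .$$

The identities $UX_1=\tilde X_1$ and $VX_2=\tilde X_2$ show that these functions integrate to one and have the means prescribed by $\tilde\alpha_j$. As $\nu\to\infty$, the ratios $f_g/f_1$ and $k_g/k_1$ tend uniformly to one. The rows of $U$ and $V$ sum to one, so the functions are positive for large $\nu$. Lastly, $U'\tilde DV=D$ gives $\sum_j\tilde\pi_j\tilde f_j\otimes\tilde k_j=\sum_g\pi_gf_g\otimes k_g$. ∎

**Proof of Theorem 1.** Part (a) follows from Theorem 2, since every $H_g$ equals $H$. For the negative statements, take $p=0$, equal shares and independent Laplace errors.

*Part (b).* Since $T\ge3$ and $H$ is not 2-connected, the periods can be written as $L\cup R$, where $L\cap R=\{t_0\}$, both sets have at least two elements, and each long window lies in one of them. For this proof, normalise profiles to vanish at $t_0$.

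Define $\tilde\alpha$ by exchanging $\alpha_1$ and $\alpha_2$ on $R$. For almost every $\alpha$, this changes the set of profiles. Long windows are reproduced by exchanging labels 1 and 2 in those contained in $R$. Single-period windows contain no differences. It remains to satisfy (9) in the other short windows.

Choose $\delta$ with $\delta_{t_0}=0$ and all $|\delta_t|$ distinct. Let $\tilde\delta$ equal $\delta$ on $L$ and $-\delta$ on $R$. In each remaining short window, expand

$$\mu(\varepsilon\tilde\delta)=\mu(0)+\varepsilon\mu_1+O(\varepsilon^2).$$

The matrix $\mu_1$ is nonzero and has zero upper-left entry, so it is linearly independent of $\mu(0)$. As $\beta$ varies, the matrices $\mu(\beta)$ span the full matrix space, whose dimension is

$$(|I_1|+1)(|I_2|+1)\le\lfloor(\ell+1)^2/4\rfloor\le G .$$

Hence $\alpha_3,\dots,\alpha_G$ can be chosen so that $\mu(0),\mu_1,\mu(\alpha_3),\dots,\mu(\alpha_G)$ span that space. For each window, the failing choices lie in the zero set of a nonzero polynomial, so one choice serves all windows.

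Set $\alpha_1=\varepsilon\delta$ and $\alpha_2=-\varepsilon\delta$. Then $\sum_g\{\mu(\alpha_g)-\mu(\tilde\alpha_g)\}=O(\varepsilon^2)$, while as $\varepsilon\to0$,

$$\frac{\mu(\tilde\alpha_1)+\mu(\tilde\alpha_2)}2\to\mu(0),\qquad \frac{\mu(\tilde\alpha_1)-\mu(\tilde\alpha_2)}{2\varepsilon}\to\mu_1 .$$

For small $\varepsilon>0$, the $\mu(\tilde\alpha_g)$ therefore span, and (9) has a solution $\tilde\pi_g=1/G+O(\varepsilon)>0$. The upper-left entry of (9) shows that these shares sum to one. Because the $\mu(\tilde\alpha_g)$ span, a positive solution persists on an open neighbourhood $\mathcal O$ of this $\alpha$.

For almost every $\alpha\in\mathcal O$, the rank conditions of Lemma 7 hold in all the windows. Each such $\alpha$ is unidentified for some integer $\nu$. A countable union of null sets is null, so for some fixed $\nu$ the unidentified values of $\alpha$ do not form a null set.

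*Part (c).* If $T\ge2q+4$, then $H$ is complete and (a) applies. Otherwise the window is short. Write $f_1,f_2$ as $\bar f\pm f_\circ$, and $k_1,k_2$ as $\bar k\pm k_\circ$. Replace them by

$$\bar f\pm\lambda f_\circ,\qquad \bar k\pm\lambda^{-1}k_\circ .$$

Laplace translates have bounded density ratios, so these are densities for $\lambda$ near one. The sum $f_1\otimes k_1+f_2\otimes k_2=2\bar f\otimes\bar k+2f_\circ\otimes k_\circ$ is unchanged. Whenever $\alpha_1\ne\alpha_2$, varying $\lambda$ gives infinitely many different sets of profiles. ∎

### 7.4 Limit theory

**Proof of Theorem 3.** Take distinct profiles outside the null sets of Lemmas 4 and 6. Let $\mathbb E_N$ denote either the sample mean or the bootstrap mean. Probabilities refer jointly to sampling and resampling.

Call a statistic *linear* if it equals its limit plus $\mathbb E_N\psi+o_P(N^{-1/2})$, with the same mean-zero, square-integrable $\psi$ in both cases. Smooth functions of linear statistics are linear.

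For a random element $f$ of a separable Hilbert space, both means satisfy

$$E\|\mathbb E_Nf-Ef\|^2\le2E\|f\|^2/N,\qquad E\|\mathbb E_Nf\|\le E\|f\| .$$

Truncation then gives the law of large numbers for integrable $f$. Suppose $f(\vartheta)$ is continuously differentiable near $\theta$, with an integrable bound on its derivative. If $\vartheta_N\to\theta$ in probability, then

$$\mathbb E_Nf(\vartheta_N)=\mathbb E_Nf(\theta)+E\dot f(\theta)(\vartheta_N-\theta)+o_P(\|\vartheta_N-\theta\|). \tag{10}$$

This follows because the expected modulus of continuity of $\dot f$ at $\theta$ tends to zero, by dominated convergence.

The integrands in (2), $\Phi$ and (5) are square-integrable. Their derivatives are bounded by a constant times $(1+\|x\|+\|v\|)\|x\|$, so (10) applies. It also applies to means within a window, which are ratios of such means.

*Numbers of groups in the windows.* The kernel $\widehat K$ converges pointwise in $\vartheta$ and has an $O_P(1)$ Lipschitz constant, so it converges uniformly on $\Theta$. Each $\rho_j$ is 1-Lipschitz. For $j<m$, Lemma 5 and compactness give $\min_\Theta\rho_j(K(\vartheta))>0$. Also, $\rho_m(\widehat K(\theta))^2=O_P(N^{-1})$. Thus $\widehat m_S=m$ with probability tending to one.

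*Covariate effects.* By Lemma 5 and Assumption 2, the limit of $Q$ is continuous and vanishes only at $\theta$. Hence $\widehat\theta$ is consistent.

Write kernels in block form, relative to the column and row spaces of $K(\theta)$ and their complements. A kernel $X$ near $K(\theta)$ has rank at most $m$ exactly when $X_{22}=X_{21}X_{11}^{-1}X_{12}$. For a small perturbation $\mathcal E$, this implies

$$\rho_m(K(\theta)+\mathcal E)=\|\mathcal P\mathcal E\|+O(\|\mathcal E\|^2).$$

For the upper bound, replace the lower-right block by the value just given. For the lower bound, only approximants within $2\|\mathcal E\|$ of $K(\theta)$ need be considered, and their lower-right blocks are $O(\|\mathcal E\|^2)$.

Stack $Z_N=\mathcal P\{\widehat K(\theta)-K(\theta)\}$ and $\Gamma=\mathcal P\dot K(\theta)$ over all links, viewing their values in a real Hilbert space. Lemma 5(ii) and Assumption 2 make $\Gamma$ injective. By (10),

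$$Q(\vartheta_N)^{1/2}=\|Z_N+\Gamma(\vartheta_N-\theta)\|+o_P(N^{-1/2}+\|\vartheta_N-\theta\|).$$

The argument now follows Pakes and Pollard (1989). The inequality $Q(\widehat\theta)\le Q(\theta)$ gives $\widehat\theta-\theta=O_P(N^{-1/2})$. Let $\bar\theta=\theta-\Gamma^+Z_N$, where $\Gamma^+$ is the least-squares left inverse. This point lies in $\Theta$ with probability tending to one. Then $Q(\widehat\theta)\le Q(\bar\theta)$ and Pythagoras' theorem give $\|\Gamma(\widehat\theta-\bar\theta)\|^2=o_P(N^{-1})$. So $\widehat\theta$ is linear.

*Fragments.* By (10), the estimated moments in Section 4.3 are linear for each fixed $h$. Let $h_0$ be the first regular step size in the dyadic sequence.

At each of the finitely many earlier step sizes, consider the first of (R1)–(R3) that fails. The matrix concerned is a smooth function of the moments near their limits. Its relevant estimated singular value is therefore $O_P(N^{-1/2})$, and that step size is rejected with probability tending to one. At $h_0$, all the relevant singular values have positive limits. Thus $h_0$ is selected with probability tending to one.

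At $h_0$, Lemma 3 shows that $\ker J$ has dimension exactly $m$, that the eigenvalues in step 2 have distinct real parts, and that every inverted matrix is nonsingular. Projections onto isolated spectral subspaces, simple normalised eigenvectors and inverses are locally smooth. The estimated fragments are therefore linear.

*Profiles.* For a fixed partition, the residual sum of squares is a nonnegative quadratic form in the fragments. It vanishes at the true fragments exactly when the partition is consistent. It is thus $O_P(N^{-1})$ for the partition by group. By Lemma 6, it has a positive limit for every other partition with at most $G$ classes.

The partition by group is consequently selected with probability tending to one, which proves (a). Since each $H_g$ is connected, the normalised 2WFE estimates are then a fixed linear function of the fragments. Hence $(\widehat\theta,\widehat\alpha)$ is linear with limit $(\theta,\alpha)$. The central limit theorem gives (b), with $\Sigma=E\psi\psi'$.

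*Bootstrap.* Both sets of estimated profiles converge to the same distinct profiles. Matching in any fixed norm therefore selects the correct permutation with probability tending to one. Subtracting the two linear expansions gives

$$\sqrt N(\widehat\theta^\star-\widehat\theta,\widehat\alpha^\star-\widehat\alpha)=\sqrt N(\bar\psi^\star-\bar\psi)+o_P(1),$$

where $\bar\psi$ and $\bar\psi^\star$ are the sample and bootstrap means. By Markov's inequality, the remainder is also conditionally negligible, in probability. For independent, identically distributed vectors with finite second moments, the conditional distribution of $\sqrt N(\bar\psi^\star-\bar\psi)$ converges weakly to $N(0,\Sigma)$ almost surely (Bickel and Freedman, 1981). This proves (c). ∎
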